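\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Closed Orbits and Boothby--Wang Fibrations of Normal
Generalized Almost Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
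{\def\thefootnote{*}\footnotetext[1]%
{{\it 2020 Mathematics Subject Classification: 53D15, 53D18, 37C27, 58J20}.}}
\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. We study the Reeb flow of a normal generalized
almost contact structure $(P,\theta,F,Z,\xi)$ on a closed manifold
$M^{2n+1}$, with no regularity hypothesis and no invariant metric. If
$\int_M\xi\wedge(d\xi)^n\neq0$, we prove that there are at least $n+1$
closed orbits, and that all the orbits are closed as soon as the closed
ones have a common period. In particular, the Weinstein conjecture holds,
with the sharp number of orbits, for normal contact structures with a Levi
form of any signature. The second result extends to structures of any
codimension, where it is a Boothby--Wang theorem for torus bundles.
Without the integral condition, we prove that a closed orbit exists if $n$
is even and the Kervaire semicharacteristic of $M$ is odd. Hence the
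Seifert conjecture is true for these flows on the spheres $S^{4m+1}$. The
proofs rest on a trace formula that relates the periods of the flow to its
spectrum on a transversal Dolbeault cohomology.}
\end{minipage}\end{center}\vspace{5mm}

\section{Dolbeault complexes of normal structures}
Manifolds, maps and tensor fields are smooth, and $M$ is always closed and
connected. Vaisman \cite{V} introduced normal generalized almost contact
structures as a class of translation invariant generalized complex
structures of $M\times\R^h$. They include the Sasakian, the cosymplectic
and the normal almost contact structures \cite{Bl}, and they come with $h$
commuting Reeb vector fields. His paper ends with the expectation that,
under regularity conditions on the orbits, $M$ is a principal torus
bundle, as in the theorems of Boothby--Wang \cite{BW} and Morimoto
\cite{Mo}. Without regularity it is not clear that even one orbit is
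closed. For contact forms this question is the Weinstein conjecture,
proved in dimension three by Taubes \cite{T} and open in general (see
\cite{Hu}). On spheres it is the Seifert problem, whose answer is negative
for arbitrary flows \cite{Wi,Ku}.

For normal structures, answers were available in two situations. In
dimension three there is a classification \cite{Br,Gh,Ge}. If the flow
preserves a Riemannian metric, its closure is a torus, and in this way
Rukimbira \cite{Ru} found $n+1$ closed orbits on every K-contact manifold
$M^{2n+1}$. But a normal structure need not have an invariant metric, and
its flow may be chaotic (Example \ref{examples}).

Our purpose is to treat normal structures in all dimensions and with
arbitrary dynamics. When the Reeb flow has nonzero volume
$\int_M\xi\wedge(d\xi)^n$, we obtain a Boothby--Wang theorem whose only
hypothesis concerns the orbits that happen to be closed (Theorem
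\ref{thBW}), and we find $n+1$ closed orbits (Theorem \ref{thn+1}). On
manifolds such as $S^{4m+1}$ we find a closed orbit with no hypothesis on
the structure (Theorem \ref{thSeifert}). The idea is that the spectrum of
the flow on a transversal Dolbeault cohomology is discrete, and that its
Fourier transform is supported exactly on periods, with no smooth
remainder. A nonzero discrete spectrum then forces periods to exist.

We write $\Gamma$ for smooth sections, $[\,,]$ for the graded commutator,
and $\str$, $\sdim$ for the supertrace and the superdimension. A dot is
the bilinear scalar product of $\C^h$, and $\lambda^2=\lambda\cdot\lambda$.
An object is {\it flat} along a submanifold if it vanishes there to
infinite order. The letters $c,C$ denote positive constants.

Let $\dim M=2n+h$, where $n,h\geq1$. A {\it normal generalized almost
contact structure of codimension $h$}, briefly a {\it normal structure},
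consists of a bivector field $P$, a $2$-form $\theta$, a $(1,1)$-tensor
field $F$, vector fields $Z_a$ and $1$-forms $\xi^a$ $(a=1,\dots,h)$ such
that
$$F,\qquad P+\sum_a Z_a\wedge\frac{\partial}{\partial t^a},\qquad
\theta+\sum_a\xi^a\wedge dt^a$$
are the components of a generalized complex structure of $M\times\R^h$.
We use only the following properties (\cite{V}, conditions i')--iv') in
the proof of Theorem 3.1, and Theorem 3.2).
\begin{itemize}
\item[a)] $[Z_a,Z_b]=0$, $\xi^a(Z_b)=\delta^a_b$ and $L_{Z_a}\xi^b=0$.
\item[b)] On $D=\bigcap_a\ker\xi^a$, the matrix
$\Phi=\left(\begin{smallmatrix}F&\sharp_P\\ \flat_\theta&-{}^tF
\end{smallmatrix}\right)$ is a $Z_a$-invariant orthogonal complex
structure of $D\oplus D^*$. It projects to generalized complex structures
of the local spaces of orbits.
\item[c)] The forms $\omega^a=d\xi^a$ satisfy
$i(\sharp_P\alpha)\omega^a=0$ and $\omega^a(FX,Y)+\omega^a(X,FY)=0$.
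\end{itemize}
If $P=0$, then $F|_D$ is a transversal complex structure and the
$\omega^a$ have type $(1,1)$. For $h=1$ this is a classical normal almost
contact structure, called a {\it normal contact structure} if $\xi$ is a
contact form.

The fields $Z_a$ generate a locally free action $\varphi_t$ of $\R^h$, the
{\it Reeb action}. Its {\it set of periods}
$$\Pi=\{t\in\R^h\,/\,\varphi_t\mbox{ has a fixed point}\}$$
is closed, and $0$ is an isolated point of $\Pi$. By b), $M$ is
orientable. We fix an orientation and define the {\it volume polynomial}
\begin{equation}\label{vol}
V(k)=\int_M\xi^1\wedge\dots\wedge\xi^h\wedge(k\cdot\omega)^n
\qquad(k\in\R^h).
\end{equation}
For a normal contact structure, $V\neq0$.

\begin{example}\label{examples}
The suspension of any automorphism of a compact generalized complex
manifold is normal, with $h=1$ and $V=0$. The geodesic flow of a closed
oriented hyperbolic $3$-manifold is normal, with $V\neq0$. Indeed, the
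oriented geodesics of hyperbolic space are the pairs $z\neq w$ of points
of $\C P^1$, and $d\xi$ is a multiple of $\re[dz\wedge dw/(z-w)^2]$. This
form has type $(1,1)$ and is indefinite for the holomorphic coordinates
$(z,\bar w)$. The flow is Anosov, so it preserves no Riemannian metric.
\end{example}

If $P=0$, every point is the origin of a {\it flow box}, i.e., of
coordinates $(s,z)\in\R^h\times\C^n$ where $Z_a=\partial/\partial s^a$, $z$
is transversally holomorphic, and $\xi=ds+\beta$ for an $\R^h$-valued
$1$-form $\beta$ in the variables $z,\bar z$. If $\varphi_t$ fixes the
origin, then
\begin{equation}\label{return}
\varphi_t(s,z)=(s+\tau(z),f(z)),\qquad d\tau=\beta-f^*\beta,
\end{equation}
where $f$ is holomorphic, $f(0)=0$ and $\tau(0)=0$.

\begin{lemma}\label{lemfix}
If $V\neq0$, then $P=0$. If $P=0$, then either $\varphi_t=Id$ or the fixed
set of $\varphi_t$ has measure zero.
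\end{lemma}
\begin{proof}
If $V(k)\neq0$, then $k\cdot\omega$ is nondegenerate on $D$ over some open
set, where $P=0$ by c). By Bailey's theorem \cite{Ba}, a generalized
complex structure is locally equivalent to the product of a symplectic and
a holomorphic Poisson structure. Hence the interior of $\{P=0\}$ is closed,
and $P=0$ on $M$.

In (\ref{return}), if $f\neq Id$, the fixed set has measure zero near the
origin. If $f=Id$, then $\tau=0$ and $\varphi_t=Id$ near the origin. By the
identity theorem, the open set of points of the second kind is closed.
\end{proof}

\begin{defin}\label{defDol}
A {\it Dolbeault complex} of a normal structure is a pair $(E,\db)$ as
follows. We have $E=\wedge W\otimes K$, where $W$ is a complex vector
bundle and $K$ is a line bundle, and $E$ is graded by the parity of the
exterior degree or by the opposite parity. The Reeb action lifts to $E$,
preserving the grading, with generators $L_a$. The operator $\db$ is an
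odd, first order differential operator on $\Gamma E$, and
$$\db^2=0,\qquad[\db,L_a]=0,\qquad[\db,u]=p(du)\wedge
\quad(u\in C^\infty(M,\R)),$$
where $p:T^*M\to W$ is $\R$-linear and has the kernel
${\rm span}\{\xi^a\}$.
\end{defin}

We construct two such complexes. The sections of $\wedge D^*_\C$ are the
{\it horizontal} forms, those annihilated by all the $i(Z_a)$. For these
forms put $L_a=L_{Z_a}$ and write
$d\alpha=d_0\alpha+\sum_a\xi^a\wedge L_a\alpha$. Then $d_0$ preserves the
horizontal forms, commutes with $L_a$, and
\begin{equation}\label{d02}
d_0^2=-\sum_a\omega^a\wedge L_a.
\end{equation}
If $P=0$, the part $\db$ of type $(0,1)$ of $d_0$ has square zero, because
$\omega^a$ has type $(1,1)$. With $W=D^{*0,1}$ and $K$ trivial, we get the
{\it Kohn--Rossi complex}.

In general, the spin action of $\Phi$ splits $\wedge D^*_\C$ into
eigenbundles $U^{-n},\dots,U^n$. Here $K=U^{-n}$ is a line bundle and
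$U^{j-n}=\wedge^jW\cdot K$, where $W$ is one of the two eigenbundles of
$\Phi$ and acts by Clifford multiplication \cite{G}. Let $p(\zeta)$ be the
$W$-component of $\zeta|_D$, so that $\zeta|_D=p(\zeta)+\overline{p(\zeta)}$
for real $\zeta$. Integrability means that $d$ sends the basic sections of
$U^j$ into $U^{j+1}\oplus U^{j-1}$. By the Leibniz rule, it follows that on
all the horizontal forms
$$d_0=\db+\partial,\qquad\db:\Gamma U^j\to\Gamma U^{j+1},\qquad
\partial:\Gamma U^j\to\Gamma U^{j-1}.$$
Condition c) says that the endomorphism
$X\oplus\alpha\mapsto0\oplus i(X)\omega^a$ commutes with $\Phi$. Its spin
action is $\omega^a\wedge$, up to sign, so $\omega^a\wedge$ preserves each
$U^j$. Now (\ref{d02}) gives $\db^2=0$. We call $(\wedge D^*_\C,\db)$, graded
by the parity of the forms, the {\it total complex}.

\section{Resonances and the trace formula}
Fix a Dolbeault complex and let $H=\ker\db/{\rm im}\,\db$ be its
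cohomology on smooth sections. This graded vector space may have infinite
dimension, and we put no topology on it.

\begin{defin}
For $\lambda\in\C^h$, let $H_\lambda\subseteq H$ consist of the classes
annihilated by some power of each $L_a-\lambda_a$. If $H_\lambda\neq0$, we
call $\lambda$ a {\it resonance}. Its {\it multiplicity} is
$m_\lambda=\sdim H_\lambda$.
\end{defin}

Choose arbitrary Hermitian metrics on $W$ and $K$, and define a Riemannian
metric on $M$ by
$$|\zeta|^2=|p(\zeta)|^2+\sum_a\zeta(Z_a)^2\qquad(\zeta\in T^*M).$$
The $Z_a$ are orthonormal and orthogonal to $D$. We denote the distance by
$\varrho$. Let $\nu\in\C^h$, and let $Q$ be the sum of the formal adjoint
$\db^*$ and an odd bundle endomorphism. The operator
\begin{equation}\label{box}
\Box=\Box_{Q,\nu}=[\db,Q]-\sum_a(L_a-\nu_a)^2
\end{equation}
commutes with $\db$ and has the scalar principal symbol $|\zeta|^2$. In
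general it is not self-adjoint and does not commute with $\varphi_t^*$.

We use the standard facts on the heat kernel $G_\ep(x,y)$ of such an
operator (\cite{BGV}, Chapter 2). It is smooth, it is $O(\ep^\infty)$ away
from the diagonal, and near the diagonal it has a uniform expansion
\begin{equation}\label{heat}
G_\ep(x,y)\sim(4\pi\ep)^{-n-h/2}e^{-\varrho(x,y)^2/4\ep}
\sum_{j\geq0}\ep^jA_j(x,y).
\end{equation}
The $A_j$ are smooth and solve transport equations along geodesics. In
particular, their Taylor series at $(y,y)$ depend only on the Taylor
series of the operator at $y$. By uniqueness for the heat equation,
$e^{-\ep\Box}$ commutes with $\db$.

The next theorem adapts the heat equation proof of the Lefschetz formula
(\cite{BGV}, Chapter 6). Its distribution $\Theta$ is an analogue of
Atiyah's transversal index for compact groups \cite{A}, and the comparison
of such a trace with closed orbits goes back to Guillemin \cite{Gu}. The
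closest results in CR geometry that we know assume a circle action
\cite{CHT} or an invariant metric \cite{HZ}.

\begin{theorem}\label{thtrace}
{\rm i)} There are constants $c,C$ such that $|\re\lambda|\leq c$ for every
resonance, and $\sum_{|\lambda|\leq r}\dim H_\lambda\leq Cr^{2n+h}$ for
$r\geq1$.

{\rm ii)} For all $Q$, $\nu$, $t\in\R^h$ and $\ep>0$,
\begin{equation}\label{trace}
\str(\varphi_t^*e^{-\ep\Box})=
\sum_\lambda m_\lambda e^{\lambda\cdot t+\ep(\lambda-\nu)^2}.
\end{equation}

{\rm iii)} As $\ep\to0$, the function (\ref{trace}) of $t$ tends to the
distribution
$$\Theta(t)=\sum_\lambda m_\lambda e^{\lambda\cdot t},$$
and the support of $\Theta$ is contained in $\Pi$.
\end{theorem}
\begin{proof}
The operator $T=\varphi_t^*e^{-\ep\Box}$ is even and smoothing, and it
commutes with $\db$. For $\mu\neq0$ and large $N$, Riesz theory gives
$\Gamma E=\Gamma_\mu\oplus(T-\mu)^N\Gamma E$, where
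$\Gamma_\mu=\ker(T-\mu)^N$ has finite dimension and $T-\mu$ is bijective on
the second summand. Both summands are subcomplexes. Hence $H(\Gamma_\mu)$
is the generalized $\mu$-eigenspace of $T$ in $H$. By Lidskii's theorem
(\cite{S}, Chapter 3),
\begin{equation}\label{lidskii}
\str T=\sum_{\mu\neq0}\mu\sdim\Gamma_\mu=\sum_{\mu\neq0}\mu\sdim
H(\Gamma_\mu).
\end{equation}

Since $[L_a,\Box]=[\db,[L_a,Q]]$, Duhamel's formula gives, for $\db\alpha=0$,
$$[L_a,e^{-\ep\Box}]\alpha=-\db\int_0^\ep
e^{-(\ep-s)\Box}[L_a,Q]e^{-s\Box}\alpha\,ds.$$
So $L_a$ commutes with $T$ on $H$ and preserves the finite dimensional
space $H(\Gamma_\mu)$. Therefore
$H(\Gamma_\mu)\subseteq\bigoplus_\lambda H_\lambda$.

Next, let $S\subseteq H$ be a finite dimensional subspace invariant by the
$L_a$, and let $B$ be the endomorphism $\sum_a(L_a-\nu_a)^2$ of $S$. Choose
a linear lift $\psi:S\to\ker\db$. Then $\Box\psi=-\psi B+\db\psi'$ for some
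linear map $\psi':S\to\Gamma E$, and
$$\frac{d}{d\ep}\left(e^{-\ep\Box}\psi e^{-\ep B}\right)
=-\db\left(e^{-\ep\Box}\psi'e^{-\ep B}\right).$$
By integration, $e^{-\ep\Box}$ acts on $S$ as $e^{\ep B}$. The same argument
shows that $\varphi_t^*$ acts on $S$ as $e^{t\cdot L}$. Every class of
$H_\lambda$ lies in such a subspace $S\subseteq H_\lambda$. We conclude
that
\begin{equation}\label{eigen}
H(\Gamma_\mu)=\bigoplus\{H_\lambda\,/\,
e^{\lambda\cdot t+\ep(\lambda-\nu)^2}=\mu\}.
\end{equation}
Thus $\dim H_\lambda<\infty$, and (\ref{lidskii}) becomes (\ref{trace}).

Take $\nu=0$. If $\lambda$ is a resonance, $e^{\lambda\cdot t+\lambda^2}$ is
an eigenvalue of $\varphi_t^*e^{-\Box}$, whose $L^2$-norm is at most
$Ce^{c|t|}$. Since $t$ is arbitrary, $|\re\lambda|\leq c$. For $t=0$ and
$\ep\leq1$, formula (\ref{eigen}) and Weyl's inequality \cite{S} give
$$\sum_\lambda e^{-\ep|\lambda|^2}\dim H_\lambda\leq\|e^{-\ep\Box}\|_1
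\leq\|e^{-\ep\Box/2}\|_2^2\leq C\ep^{-n-h/2},$$
in terms of the trace norm and the Hilbert--Schmidt norm. The choice
$\ep=r^{-2}$ completes the proof of i).

By i), the series $\Theta$ converges as a distribution. For fixed $\nu$ the
factors $e^{\ep(\lambda-\nu)^2}$ are uniformly bounded and tend to $1$, so
$\Theta$ is the limit of (\ref{trace}). Finally,
\begin{equation}\label{kerneltrace}
\str(\varphi_t^*e^{-\ep\Box})=
\int_M\str\big(\varphi_t^*\circ G_\ep(\varphi_ty,y)\big)\,dy.
\end{equation}
For $t$ in a compact set disjoint from $\Pi$, the distance
$\varrho(\varphi_ty,y)$ has a positive lower bound, and
(\ref{kerneltrace}) tends to zero uniformly.
\end{proof}

A series $S=\sum a_\lambda e^{\lambda\cdot t}$ will be called {\it tame} if
its coefficients are integers, $\re\lambda$ is bounded for
$a_\lambda\neq0$, and $\sum_{|\lambda|\leq r}|a_\lambda|$ grows at most
polynomially. Thus $\Theta$ is tame, and so is its product with any finite
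integer combination of exponentials. Integration by parts shows that, for
some $N$,
\begin{equation}\label{tame}
|\langle S,\phi\rangle|\leq
C\sum_{|\alpha|\leq N}\sup_t e^{c|t|}|\partial^\alpha\phi(t)|.
\end{equation}
Hence $S$ may be evaluated on the functions $\phi$ whose derivatives all
decay faster than every exponential. The transforms
$\hat\phi(\lambda)=\int e^{\lambda\cdot t}\phi(t)dt$ of these functions are
exactly the entire functions that decrease rapidly in every tube
$|\re\lambda|\leq const$.

\begin{lemma}\label{lemunique}
If a tame series $S$ is supported in a linear hyperplane (for $h=1$, at
the origin), then all its coefficients vanish.
\end{lemma}
\begin{proof}
After a rotation the hyperplane is $t_1=0$. By (\ref{tame}), $S$ has order
at most $N$, so $t_1^{N+1}S=0$. This means that
\begin{equation}\label{annihil}
\sum_\lambda a_\lambda\,\partial_1^{N+1}\Psi(\lambda)=0
\end{equation}
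for every entire function $\Psi$ that decreases rapidly in all tubes.
Let $\Sigma=\{\lambda\,/\,a_\lambda\neq0\}$, and suppose that
$\mu\in\Sigma$. On $\Sigma$ we have $|\lambda^2|\geq|\lambda|^2-C$, so the
numbers $\lambda^2$ have a counting function of polynomial growth. Take a
canonical product $w$ of finite order whose zeros are those numbers
$\lambda^2$, $\lambda\in\Sigma$, that differ from $\mu^2$. Take a polynomial
$q$ such that $q(\mu)\neq0$ and $q$ vanishes at the finitely many other
points of $\Sigma$ where $\lambda^2=\mu^2$. Put
$$\Psi(\lambda)=(\lambda_1-\mu_1)^{N+1}
\big(q(\lambda)w(\lambda^2)\big)^{N+2}\exp\big(-(\lambda^2)^{2l}\big).$$
In each tube, $(\lambda^2)^{2l}\sim|\im\lambda|^{4l}$ at infinity. So $\Psi$
decreases rapidly if $2l$ exceeds the order of $w$. Exactly one term of
(\ref{annihil}) is nonzero, which is absurd.
\end{proof}

\section{The singularities of the trace distribution}
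In this section $P=0$, and $\Theta$ belongs to the Kohn--Rossi complex. If
$t_0$ is an isolated point of $\Pi$, then $\Theta$ coincides near $t_0$
with a distribution $\Theta_{t_0}$ supported at $t_0$. The order of
$\Theta_{t_0}$ is the degree of the polynomial
$$R_{t_0}(k)=\langle\Theta_{t_0},e^{-ik\cdot(t-t_0)}\rangle
\qquad(k\in\R^h).$$
Write $\Box_k$ for the operator (\ref{box}) with $Q=\db^*$ and $\nu=ik$. A
Gaussian integral transforms (\ref{trace}) into
\begin{equation}\label{gauss}
(4\pi\ep)^{h/2}\str(\varphi_{t_0}^*e^{-\ep\Box_k})=
\big\langle\Theta,e^{-ik\cdot(t-t_0)-|t-t_0|^2/4\ep}\big\rangle.
\end{equation}
By (\ref{tame}), replacing $\Theta$ by $\Theta_{t_0}$ in (\ref{gauss})
produces an error $O((1+|k|)^Ne^{-c/\ep})$ for $\ep\leq1$.

We need the dependence of $\Box_k$ on $k$. There are a unique connection
$\nabla$ of $E$, not necessarily unitary, and a unique endomorphism
$\mathcal E_0$ such that $\Box_0=-\tr\nabla^2-\mathcal E_0$. Let $(X_j)$ be
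a local frame of $D^{1,0}$ whose conjugate is dual to a unitary frame of
$W$. Let $e_j$ be the exterior product by the $j$-th element of the latter,
let $\iota_j$ be its adjoint, and put
$$\hat\omega^a=\sum_{j,l}\omega^a(X_j,\bar X_l)\,e_l\iota_j.$$

\begin{lemma}\label{lemBochner}
With $\nabla^k=\nabla-ik\cdot\xi$, we have
$\Box_k=-\tr(\nabla^k)^2-\mathcal E_k$, where
$\mathcal E_k=\mathcal E_0+ik\cdot\hat\omega+k\cdot u$ for some function
$u:M\to\C^h$.
\end{lemma}
\begin{proof}
In the local frame, $\db=\sum e_j\bar X_j$ and $\db^*=-\sum\iota_jX_j$ up to
order zero, and $L_a=Z_a+\Lambda_a$ for some matrices $\Lambda_a$. We have
$\iota_je_l=\delta_{jl}-e_l\iota_j$ and
$\xi^a([X_j,\bar X_l])=-\omega^a(X_j,\bar X_l)$. Therefore
$$\Box_0=-\sum_jX_j\bar X_j-\sum_aZ_a^2-
\sum_a(\hat\omega^a+2\Lambda_a)Z_a+\cdots,$$
where the omitted terms have order zero, or order one along $D$. Comparing
the coefficients of $Z_a$ with those of $-\tr\nabla^2$, we see that
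$\nabla_{Z_a}-L_a$ is $\frac12\hat\omega^a$ plus a scalar. It remains to
subtract the identities
\begin{align*}
\Box_k&=\Box_0+2ik\cdot L+|k|^2,\\
-\tr(\nabla^k)^2&=-\tr\nabla^2+2i\nabla_{k\cdot Z}
+i\,{\rm div}(k\cdot Z)+|k|^2.\qedhere
\end{align*}
\end{proof}

The next two propositions are related to Bismut's heat equation approach
to the holomorphic Morse inequalities \cite{Bi}.

\begin{prop}\label{propzero}
The polynomial $R_0$ has degree at most $n$. Its homogeneous part of
degree $n$ is $c_0V(k)$, for a constant $c_0\neq0$.
\end{prop}
\begin{proof}
Fix $k$ and take $t_0=0$. Up to $O(\ep^\infty)$, the right hand side of
(\ref{gauss}) is a polynomial in $1/\ep$ with constant term $R_0(k)$. By
(\ref{heat}),
$$R_0(k)=(4\pi)^{-n}\int_M\str A_n(y,y)\,dy,$$
where $A_n$ belongs to $\Box_k$. It is known (\cite{Gi}, Section 4.1) that
$A_n(y,y)$ is a universal noncommutative polynomial in $\mathcal E_k$, the
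curvature $\Omega_k$ of $\nabla^k$, the Riemann tensor, and their covariant
derivatives. It is homogeneous of weight $2n$ if these three tensors have
weight $2$ and each derivative has weight $1$. The terms containing only
$\mathcal E_k$, without derivatives, add up to $\mathcal E_k^n/n!$.

We have $\Omega_k=\Omega_0-ik\cdot\omega$, and the connection induced on
${\rm End}\,E$ does not depend on $k$. Thus every factor is affine in $k$,
and a monomial has at most $n$ factors. So the degree in $k$ is at most
$n$, and the part of degree $n$ comes from $n$ undifferentiated factors
$ik\cdot\hat\omega+k\cdot u$ or $-ik\cdot\omega$. The latter acts on $E$ by
scalars. Hence this part is a polynomial in $k\cdot\hat\omega$ with scalar
coefficients and with leading term $(ik\cdot\hat\omega)^n/n!$.

Let $\mathsf w$ be the matrix $(k\cdot\omega(X_j,\bar X_l))$. Then
$$\str e^{s\,k\cdot\hat\omega}=\det(1-e^{s\mathsf w})
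=(-s)^n\det\mathsf w+O(s^{n+1}).$$
So the powers of $k\cdot\hat\omega$ below the $n$-th have zero supertrace,
and the part of degree $n$ of $\str A_n$ is $(-i)^n\det\mathsf w$. The
form $(\det\mathsf w)\,dy$ is a nonzero constant multiple of the integrand
of (\ref{vol}).
\end{proof}

\begin{prop}\label{proporder}
If $t_0$ is isolated in $\Pi$ and $\varphi_{t_0}\neq Id$, then
$\Theta_{t_0}$ is zero or has order less than $n$.
\end{prop}
\begin{proof}
Let $r=|k|\geq1$. We first show that the heat kernel of $\Box_k$ satisfies,
uniformly in $k$,
\begin{equation}\label{gaussbound}
|G_{1/r}(x,y)|\leq Cr^{n+h/2}e^{-cr\varrho(x,y)^2}.
\end{equation}
Fix a unitary connection $\tilde\nabla$ and put
$\tilde\nabla^k=\tilde\nabla-ik\cdot\xi$. By Lemma \ref{lemBochner}, both
$\Box_k$ and its adjoint have the form
$(\tilde\nabla^k)^*\tilde\nabla^k+B\tilde\nabla^k+B'$, where $B,B'$ are
bundle maps of norms $O(1)$ and $O(r)$. If $\alpha_s=e^{-s\Box_k}\alpha$,
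it follows that
$$(\partial_s+d^*d)|\alpha_s|^2=-2|\tilde\nabla^k\alpha_s|^2
-2\re\langle B\tilde\nabla^k\alpha_s+B'\alpha_s,\alpha_s\rangle
\leq Cr|\alpha_s|^2.$$
Let $G^0_s$ be the scalar heat kernel, and take $s=1/(2r)$. The maximum
principle gives $|\alpha_s(x)|^2\leq C\int G^0_s(x,v)|\alpha(v)|^2dv$ for all
$\alpha$. By duality,
$$\int_M|G_s(x,v)|^2G^0_s(x,v)^{-1}dv\leq C.$$
The adjoint gives the same bound for $G_s(v,y)$. The semigroup property and
the Cauchy--Schwarz inequality now yield
$$|G_{2s}(x,y)|\leq C\sup_v\big(G_s^0(x,v)G_s^0(v,y)\big)^{1/2},$$
and (\ref{gaussbound}) follows from the Gaussian bound for $G^0_s$.

By Lemma \ref{lemfix}, the fixed set of $\varphi_{t_0}$ has measure zero.
So (\ref{kerneltrace}), (\ref{gaussbound}) and dominated convergence show
that the left hand side of (\ref{gauss}), taken at $\ep=1/r$, is $o(r^n)$
as $r\to\infty$. If $R_{t_0}\neq0$ has degree $d$, the right hand side is
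$R_{t_0}(k)+O(r^{d-1})$. Letting $k$ tend to infinity along a generic ray,
we get $d<n$.
\end{proof}

The last proposition concerns isolated closed orbits, which are allowed to
be degenerate.

\begin{prop}\label{propdelta}
Let $h=1$, and let $t_0\neq0$ be isolated in $\Pi$. If the fixed set
$\mathcal C$ of $\varphi_{t_0}$ is a finite union of closed orbits, then
$\Theta_{t_0}$ is a multiple of the Dirac mass at $t_0$.
\end{prop}
\begin{proof}
The minimal periods $T_\gamma$ of the orbits $\gamma\subseteq\mathcal C$
divide $t_0$. Choose $\nu\neq0$ such that $\nu T_\gamma\in2\pi i\Z$ for all
of them. We first construct a nowhere zero function $g$ near $\mathcal C$
such that
\begin{equation}\label{flatg}
\db g\ \mbox{ and }\ Zg-\nu g\ \mbox{ are flat along }\mathcal C.
\end{equation}

Take a flow box where $\gamma=\{z=0\}$, and work with formal power series
in $z,\bar z$. Since $d\beta$ has type $(1,1)$, we have
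$\db\beta^{0,1}=0$ and $\partial\beta^{1,0}=0$. Solve $\db v=\beta^{0,1}$
formally. The restriction of $\beta^{1,0}-\partial v$ to $\bar z=0$ is a
closed formal holomorphic form, and we add a primitive of it to $v$. Then
$\vartheta=ds+dv$ is closed, and $\xi-\vartheta$ is a basic $(1,0)$-form with
coefficients in the ideal $(\bar z)$. These properties do not depend on the
flow box. They determine $\vartheta$, because a closed basic $(1,0)$-form is
holomorphic, and so vanishes if its coefficients lie in $(\bar z)$. Thus
$\vartheta$ is defined along all of $\gamma$, and its integral over
$\gamma$ is $T_\gamma$. The formal function $\exp(\nu\int\vartheta)$ is
single valued, is annihilated by $\db$ and $Z-\nu$, and is the Taylor series
of a smooth function $g$ by Borel's lemma. This proves (\ref{flatg}).

Next, there are an interval $I$ around $t_0$ and an exponent $l$ such that
\begin{equation}\label{loj}
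\varrho(y,\mathcal C)^l\leq C\varrho(\varphi_ty,y)
\qquad(y\in M,\ t\in I).
\end{equation}
By compactness, it is enough to check this near a point of $\mathcal C$,
where $\varphi_{t_0}$ has the form (\ref{return}). If $z$ is small and
$f(z)=z$, then $t_0-\tau(z)\in\Pi$. Hence $\tau(z)=0$, the point $(0,z)$
lies in $\mathcal C$, and $z=0$. The Nullstellensatz now gives
$|z|^l\leq C|f(z)-z|$. Since the $z$-coordinate of $\varphi_t(s,z)$ is $f(z)$
for all $t$ near $t_0$, we get (\ref{loj}).

Choose $Q$ equal to $g\db^*g^{-1}$ near $\mathcal C$, and let
$\Box'=\Box_{Q,\nu}$. By (\ref{flatg}), the operators $\Box'$ and
$g\Box_0g^{-1}$ have the same Taylor series along $\mathcal C$. Let $A'_j$
and $A_j$ be the coefficients (\ref{heat}) of $\Box'$ and $\Box_0$. Then
$$A'_j(x,y)-g(x)A_j(x,y)g(y)^{-1}$$
is flat at the points $(y,y)$ with $y\in\mathcal C$. Moreover,
$g(\varphi_ty)/g(y)-e^{\nu t}$ is flat along $\mathcal C$, uniformly for
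$t\in I$. In view of (\ref{loj}), for every $N$,
$$A'_j(\varphi_ty,y)-e^{\nu t}A_j(\varphi_ty,y)
=O\big(\varrho(\varphi_ty,y)^N\big).$$
Since $\varrho^Ne^{-\varrho^2/4\ep}=O(\ep^{N/2})$, formulas (\ref{heat}) and
(\ref{kerneltrace}) give
$$\str(\varphi_t^*e^{-\ep\Box'})-e^{\nu t}\str(\varphi_t^*e^{-\ep\Box_0})
\longrightarrow0\qquad(\ep\to0)$$
uniformly on $I$. Both supertraces tend to $\Theta$, by Theorem
\ref{thtrace}. So $(1-e^{\nu t})\Theta=0$ on $I$, and the conclusion follows
because $1-e^{\nu t}$ has a simple zero at $t_0$.
\end{proof}

\section{Closed orbits and torus fibrations}
We begin with the Boothby--Wang theorem. For $h=1$ its second assertion
says that, if the closed orbits have a common period, then every orbit is
closed. For contact forms in dimension three this was proved by
Cristofaro-Gardiner and Mazzucchelli \cite{CM}.

\begin{theorem}\label{thBW}
Consider a normal generalized almost contact structure of codimension $h$
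on a closed connected manifold $M^{2n+h}$, and assume that $V\neq0$.

{\rm i)} The periods span $\R^h$.

{\rm ii)} If the periods lie in a lattice, then the Reeb action factors
through an $h$-dimensional torus. Thus $M$ is a Seifert torus bundle over a
compact complex orbifold, and $(\xi^a)$ is a connection with curvature of
type $(1,1)$.

{\rm iii)} If all the nontrivial isotropy groups of the Reeb action
coincide, then $M$ is a principal torus bundle over a compact complex
manifold.
\end{theorem}
\begin{proof}
By Lemma \ref{lemfix}, $P=0$, and we use the Kohn--Rossi complex.
Proposition \ref{propzero} shows that $\Theta\neq0$. By Lemma
\ref{lemunique} its support lies in no linear hyperplane, which proves i).

Let $\Pi$ lie in a lattice $\Lambda$, and let $\Lambda_0\subseteq\Lambda$ be
the kernel of the action. A nonzero polynomial cannot vanish on a lattice,
so there is $k$ with $k\cdot\Lambda\subseteq2\pi\Z$ and $V(k)\neq0$.
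Consider the tame series
$$S=(1-e^{ik\cdot t})^n\,\Theta.$$
Its first factor vanishes to order $n$ at each point of $\Lambda$. By
Proposition \ref{proporder}, $S$ is supported in $\Lambda_0$. By Proposition
\ref{propzero}, near the origin $S$ is $n!\,c_0V(k)$ times the Dirac mass.
So $S\neq0$, and $\Lambda_0$ has rank $h$ by Lemma \ref{lemunique}. The
torus $\R^h/\Lambda_0$ acts with finite isotropy groups, and it preserves
the forms $\xi^a$ and the transversal complex structure. This proves ii).

In case iii), the common isotropy group is discrete and equals $\Pi$, so it
is a lattice by i). By ii), every point has a nontrivial isotropy group.
Hence $\R^h/\Pi$ acts freely.
\end{proof}

From now on $h=1$. The counting step in the following proof is modeled on
Hattori's argument for circle actions with isolated fixed points \cite{Ha}.

\begin{theorem}\label{thn+1}
The Reeb field of a normal generalized almost contact structure on a closed
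manifold $M^{2n+1}$ with $\int_M\xi\wedge(d\xi)^n\neq0$ has at least $n+1$
geometrically distinct closed orbits. In particular, this holds for every
normal contact structure.
\end{theorem}
\begin{proof}
Again $P=0$. Suppose that there are exactly $N\leq n$ closed orbits, with
minimal periods $T_1,\dots,T_N$; the case $N=0$ is included. Then
$\Pi=\{0\}\cup T_1\Z\cup\dots\cup T_N\Z$ is discrete. By Proposition
\ref{propdelta}, the tame series
$$S=\prod_{j=1}^N\big(1-e^{2\pi it/T_j}\big)\,\Theta$$
is supported at the origin. Hence $S=0$, by Lemma \ref{lemunique}. But
$\Theta_0$ has order exactly $n$, by Proposition \ref{propzero}, while the
product of the $N$ factors vanishes at the origin to order exactly
$N\leq n$. So $S\neq0$, a contradiction.
\end{proof}

Now we drop the condition on the volume, and $P$ is arbitrary. The {\it
Kervaire semicharacteristic} of $M$ is
$\kappa(M)=\sum_j\dim H^{2j}(M,\R)$ modulo $2$. We use its interpretation
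as a mod $2$ index, due to Atiyah and Singer \cite{AS}.

\begin{prop}\label{propparity}
If $n$ is even, the multiplicity $m_0$ of the total complex is congruent to
$\kappa(M)$ modulo $2$.
\end{prop}
\begin{proof}
Write the complex valued forms of $M$ as $\alpha+\xi\wedge\beta$, with
$\alpha,\beta$ horizontal. Give $U^j$ the weight $j$ and $\xi$ the weight
$1$. Then $d=\delta+\delta'$, where
\begin{align*}
\delta(\alpha+\xi\wedge\beta)&=\db\alpha+\xi\wedge(L\alpha-\db\beta),\\
\delta'(\alpha+\xi\wedge\beta)&=\partial\alpha+\omega\wedge\beta
-\xi\wedge\partial\beta
\end{align*}
have the weights $1$ and $-1$. By weights, $d^2=0$ implies that
$\delta+s\delta'$ has square zero for every $s$. For $s>0$ this operator is
conjugate to $\sqrt s\,d$, by a rescaling of the weight spaces. The symbol
of $\delta$ is the exterior product by $p(\zeta)+\zeta(Z)\xi$ on
$\wedge(W\oplus\C\xi)\otimes K$, and it is exact for $\zeta\neq0$. Thus
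$\delta+s\delta'$, $0\leq s\leq1$, is a family of elliptic complexes.

Pair the even forms with the odd forms by
$$\langle\alpha,\beta\rangle=(-1)^j\int_M\alpha\wedge\beta
\qquad(\deg\alpha=2j).$$
Call an odd operator $B$ {\it skew} if the bilinear forms
$\langle\alpha,B\alpha'\rangle$ and $\langle B\beta,\beta'\rangle$ are both
skew, and define {\it symmetric} operators in the same way. Since
$\dim M\equiv1\pmod4$, Stokes' theorem shows that $d$ is skew, and
$\xi\wedge$ is symmetric. The Mukai pairing couples $U^j$ only with
$U^{-j}$ \cite{G}, so our pairing couples weight $w$ only with weight $1-w$.
Therefore $\delta$ and $\delta'$ are the parts of $d$ that couple weights
of sum $0$ and of sum $2$, respectively, and each of them is skew.

In a continuous family of skew, first order, elliptic complexes $B$, the
dimension of the even cohomology is constant modulo $2$. Indeed, give the
even and the odd bundle dual Hermitian metrics. The even cohomology is the
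kernel of the operator $A=B+B^*$ from even to odd sections. In dual unitary
frames ${}^tA=-A$, so the antilinear map $\alpha\mapsto\overline{A\alpha}$
has the square $-A^*A$. Hence the positive eigenvalues of $A^*A$ have even
multiplicities, and the parity of $\dim\ker A$ is locally constant. In our
case,
\begin{equation}\label{par1}
\dim H^{ev}(\delta)\equiv\kappa(M)\pmod2.
\end{equation}

Let $N$ be odd and $\mathcal R=\C[x]/(x^N)$. The coefficient of $x^{N-1}$ in
$a(-x)b(x)$ defines a nondegenerate symmetric form on $\mathcal R$, for
which multiplication by $x$ is skew. On $\mathcal R$-valued forms, the
operators $\delta+sx\,\xi\wedge$, $0\leq s\leq1$, are therefore skew. They
have square zero and they have the symbol of $\delta$. So
\begin{equation}\label{par2}
\dim H^{ev}(\delta+x\,\xi\wedge)\equiv N\dim H^{ev}(\delta)
\equiv\kappa(M)\pmod2.
\end{equation}
The complex $\delta+x\,\xi\wedge$ is the mapping cone of $L+x$ on the total
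complex tensored by $\mathcal R$. The long exact sequence shows that the
left hand side of (\ref{par2}) equals
\begin{equation}\label{par3}
\dim\ker(L+x)|_{H^{ev}\otimes\mathcal R}+
\dim{\rm coker}\,(L+x)|_{H^{odd}\otimes\mathcal R}.
\end{equation}

The operator $\Box=[\db,\db^*]-L^2$ has a compact resolvent. For large $l$,
$\Gamma E$ is the direct sum of the subcomplexes $\ker\Box^l$ and
$\Box^l\Gamma E$, and $\Box$ is bijective on the second one. As $\Box$ acts
on $H$ by $-L^2$, we get $H=H_0\oplus L^{2l}H$, with $L$ bijective on the
second summand. This summand does not contribute to (\ref{par3}). The
cokernel of $L+x$ on $H_0\otimes\mathcal R$ is $H_0/L^NH_0$, which is $H_0$
for large $N$, and in each parity the kernel has the same dimension as the
cokernel. So (\ref{par3}) equals
$\dim H_0^{ev}+\dim H_0^{odd}\equiv m_0$.
\end{proof}

\begin{theorem}\label{thSeifert}
On a closed manifold of dimension $4m+1$ with odd Kervaire
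semicharacteristic, the Reeb field of every normal generalized almost
contact structure has a closed orbit. In particular, this holds on
$S^{4m+1}$ and on every rational homology sphere of that dimension.
\end{theorem}
\begin{proof}
Otherwise $\Pi=\{0\}$. By Theorem \ref{thtrace} and Lemma \ref{lemunique},
all the multiplicities of the total complex vanish. But $m_0$ is odd, by
Proposition \ref{propparity}.
\end{proof}

The trace formula also continues the dynamical zeta function, with no
hyperbolicity assumption.

\begin{corol}\label{corzeta}
Consider a normal almost contact structure whose closed orbits $\gamma$,
of minimal periods $T_\gamma$, are nondegenerate together with all their
iterates. Then $\zeta(z)=\prod_\gamma(1-e^{-zT_\gamma})^{-1}$ converges for
large $\re z$ and extends meromorphically to $\C$. Its order at $\lambda$ is
$-m_\lambda$, where $m_\lambda$ belongs to the total complex.
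\end{corol}
\begin{proof}
Let $\mathcal P_\gamma$ be the linearized return map. For $t>0$, the map
$(t,y)\mapsto(\varphi_ty,y)$ is transversal to the diagonal. Laplace's
method in (\ref{kerneltrace}) gives Guillemin's expression \cite{Gu}
$$\Theta=\sum_\gamma\sum_{j\geq1}T_\gamma\,
\frac{\det(1-\mathcal P_\gamma^j)}{|\det(1-\mathcal P_\gamma^j)|}\,
\delta_{jT_\gamma}\qquad(t>0),$$
where $\delta_{jT_\gamma}$ is the Dirac mass. The real determinants are
positive, because $\mathcal P_\gamma$ is complex linear. So $\Theta$ is a
positive measure on $t>0$, of at most exponential growth by (\ref{tame}),
and the product converges for large $\re z$. Let $\chi$ be a smooth function
that vanishes on a neighborhood of $(-\infty,0]$ and equals $1$ from the
smallest positive period on. Then
$$-\frac{\zeta'(z)}{\zeta(z)}=\langle\Theta,\chi e^{-zt}\rangle
=\sum_\lambda m_\lambda\,\frac{\widehat{\chi'}(\lambda-z)}{z-\lambda}.$$
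Since $\chi'$ has compact support and integral $1$, the last series is
meromorphic on $\C$, with simple poles of integer residues $m_\lambda$.
\end{proof}

\begin{example}
The bounds above are attained. The weighted Sasakian structure of
$S^{2n+1}$ with rationally independent weights has exactly $n+1$ closed
orbits. The suspension of the automorphism of $\C P^n$ defined by a single
unipotent Jordan block has exactly one closed orbit. In this example $V=0$,
and $\kappa(M)=1$ for even $n$. So Theorem \ref{thSeifert} is sharp, and the
condition $V\neq0$ cannot be removed from Theorem \ref{thBW} ii) or from
Theorem \ref{thn+1}. A linear flow with dense orbits on the torus
$\mathbb T^{2n+1}$, for which $V=0$ and $\kappa=0$, is normal and has no
closed orbit.
\end{example}

\begin{rem}
Two natural questions are not settled here. On the spheres $S^{4m+3}$,
$m\geq1$, we obtain closed orbits only when $V\neq0$. For $h\geq2$, Theorem
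\ref{thBW} i) gives $h$ independent periods, but we do not prove that they
occur on the same orbit, i.e., that a compact orbit always exists.
\end{rem}

\end{document}
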